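\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem*{clm}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Optimal orthogonal reduction]{Optimal orthogonal reduction of operators on Bourgain-Rosenthal-Schechtman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bourgain-Rosenthal-Schechtman spaces, distributional embedding, Cantor normal form, rearrangement-invariant space, factorization property}
\subjclass[2020]{46B09, 46B25, 46E30, 47A68}

\begin{abstract}
Write a countable limit ordinal as $\alpha=\omega^{\xi_1}+\cdots+\omega^{\xi_N}$ with non-increasing exponents. We prove that every operator on the Bourgain-Rosenthal-Schechtman space $R_\alpha^{p,0}$ reduces, through a distributional embedding and with arbitrarily small error, to a linear combination of $N$ fixed basis projections, and that $N$ cannot be lowered. This sharpens a theorem of Konstantos and Motakis in which infinitely many scalars remain. The reduction holds for $1\le p<\infty$, in every separable rearrangement-invariant space, and in dyadic Hardy spaces, but it fails in $L_\infty$. Wherever it holds, we deduce the factorization property and the primary factorization property for all infinite countable ordinals.
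\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$, $p\ne2$. Independence has been a source of complemented subspaces of $L_p$ since Rosenthal constructed his space $X_p$ in 1970 \cite{R}. Bourgain, Rosenthal, and Schechtman \cite{BRS} obtained uncountably many isomorphism types by a recursion along the countable ordinals. Their space $R_0^p$ is one-dimensional, $R^p_{\alpha+1}$ is the sum of two disjointly supported copies of $R_\alpha^p$, and at a limit ordinal one takes an independent sum of all earlier spaces. Alspach \cite{A} classified these spaces up to isomorphism. The mean-zero part $R_\alpha^{p,0}$ has a standard basis of three-valued martingale differences.

The recursion makes sense for any rearrangement-invariant norm and for the associated square function norm. These versions were studied by Konstantos and Speckhofer \cite{KS} for $\alpha=\omega$, and by Konstantos, Motakis, and Speckhofer \cite{KMS} in general. Here the basis may be conditional and the spaces need not be complemented. In $L_1$ and in dyadic $H^1$ they are uncomplemented from $\omega\cdot2$ on \cite{KMS}.

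An operator $T$ on such a space can be simplified by passing to $J^\dagger TJ$, where $J$ is a distribution-preserving linear map of the space into itself and $J^\dagger$ is its formal adjoint. This is called an orthogonal reduction. Konstantos and Motakis \cite{KM1} showed that every operator on $R_\omega^{p,0}$ reduces approximately to a multiple of the identity, and \cite{KS} extends this to rearrangement-invariant and Hardy norms. For a general limit ordinal $\alpha$ and $1<p<\infty$, the main theorem of \cite{KM2} reduces $T$ to an operator that is scalar on each member of a finite-dimensional decomposition (FDD) $(X_\lambda)_{\lambda\in\mathcal T_\alpha}$ of $R_\alpha^{p,0}$. Infinitely many scalars remain. This gives the factorization property of the basis. The primary factorization property, even for a cofinal set of ordinals, is left open there.

We determine how many scalars are needed and for which norms the reduction is possible. Let $X_\alpha$ denote the mean-zero Bourgain-Rosenthal-Schechtman space for the norm of a separable rearrangement-invariant space on $[0,1]$, or for an associated square function norm (Definition \ref{norms}). Write a countable limit ordinal in Cantor normal form, with repetitions:
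\begin{equation}\label{cnf}
\alpha=\omega^{\xi_1}+\cdots+\omega^{\xi_N},\qquad \xi_1\ge\cdots\ge\xi_N\ge1.
\end{equation}
Put $N(\alpha)=N$, $\alpha_0=0$, and $\alpha_j=\omega^{\xi_1}+\cdots+\omega^{\xi_j}$. Each basis vector of $X_\alpha$ has an ordinal rank below $\alpha$. Let $P_j$ be the basis projection onto the vectors with rank in $[\alpha_{j-1},\alpha_j)$. In the notation of \cite{KM2}, its range is $[X_\lambda:\alpha_{j-1}\le b(\lambda)<\alpha_j]$.

Our first result, proved in Section \ref{reduction}, is the reduction to $N(\alpha)$ scalars.

\begin{thmA}\label{A}
Let $\alpha$ be a countable limit ordinal, $T$ an operator on $X_\alpha$, and $\epsilon>0$. There are a distributional embedding $J:X_\alpha\to X_\alpha$ with $\|J\|=\|J^\dagger\|=1$ and scalars $c_1,\ldots,c_{N(\alpha)}$ such that
\[\Big\|J^\dagger TJ-\sum_{j=1}^{N(\alpha)}c_jP_j\Big\|<\epsilon.\]
Each $c_j$ is an average of diagonal entries of $T$ in the standard basis.
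\end{thmA}

The second result, proved in Section \ref{optimality}, shows that both the number of scalars and the class of norms are optimal. It concerns all distributional embeddings, however they are constructed.

\begin{thmA}\label{B}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha$ be a countable limit ordinal and $T=\sum_{j=1}^{N(\alpha)}jP_j$. If $J$ is a distributional embedding of $X_\alpha$ into itself and $D$ is a diagonal operator with $\|J^\dagger TJ-D\|<1/2$, then $D$ has at least $N(\alpha)$ distinct entries.
\item For the $L_\infty$ norm, there is an operator $T$ on $X_{\omega\cdot2}$ such that $\|J^\dagger TJ-D\|\ge1$ for every distributional embedding $J$ and every diagonal operator $D$.
\end{enumerate}
\end{thmA}

Thus, for limit $\alpha$, every operator on $X_\alpha$ reduces approximately to a multiple of the identity if and only if $\alpha=\omega^\xi$ for some $\xi$. On $X_{\omega^2\cdot3+\omega\cdot2}$, for example, exactly five scalars are needed. The corresponding optimal form for successor ordinals is given in Remark \ref{successor}.

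In Section \ref{factorization} we apply Theorem \ref{A} to factorization.

\begin{thmA}\label{C}
For $\omega\le\alpha<\omega_1$, the space $X_\alpha$ has the primary factorization property and its standard basis has the factorization property. If $\alpha=\omega^\xi$, then for every operator $T$ and every $\epsilon>0$, one of $T$ and $id-T$ is a $(2+\epsilon)$-factor of the identity.
\end{thmA}

This extends the main theorem of \cite{KS} from $\omega$ to all infinite countable ordinals, and its $L_p$ case answers the question in \cite{KM2}. The operator $id/2$ shows that the constant $2$ is optimal. By \cite[Section 5]{DJ}, the algebra of operators on $X_\alpha$ has a unique maximal ideal. We do not address primariness, which would require a further decomposition argument.

We work in the Cantor group model of \cite{BRS}. Our embeddings select coordinates and multiply each by a sign that depends on its predecessors. Their adjoints are given by conditional expectations, so neither unconditionality nor complementation is needed. Diagonalization by random signs is due to Lechner \cite{L}, and we use the variance estimate in the form found by Speckhofer \cite{Sp}. Random averaging of multipliers comes from \cite{LMMS,LS} and was used for $\alpha=\omega$ in \cite{KM1,KS}. Related Ramsey theorems for well-founded trees appear in \cite{CD}. Theorem \ref{B} starts from Sampedro's observation \cite{Sa} that an indicator function in $R^p_\omega$ depends on a single independent summand. The main new steps are a transfinite stabilization of vector-valued multipliers (Proposition \ref{stab}) and a rank estimate for arbitrary distributional embeddings (Lemma \ref{propagation}).

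\section{Notation and concepts}

This section fixes terminology and recalls the few facts that we use without proof. Scalars are real and operators are bounded and linear. On a probability space, $|A|$ is the measure of $A$, $\chi_A$ is its indicator, and $\langle f,g\rangle=\E(fg)$. A linear map $J$ between spaces of random variables is a \emph{distributional embedding} if $Jf$ and $f$ always have the same distribution. By the Cram\'er-Wold theorem, $J$ then preserves joint distributions. Its formal adjoint is determined by $\langle f,J^\dagger g\rangle=\langle Jf,g\rangle$.

\subsection{Factorization of operators}
An operator $T$ on $X$ is a \emph{$K$-factor of the identity} if $ATB=id$ for some operators $A,B$ with $\|A\|\|B\|\le K$. We omit $K$ when its value is immaterial. The space $X$ has the \emph{primary factorization property} if, for each $T$, one of $T$ and $id-T$ is a factor of the identity. A basis $(e_n)$ has the \emph{factorization property} if each $T$ with $\inf_n|e_n^*(Te_n)|>0$ is a factor of the identity.

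\subsection{Haar system norms}
A \emph{Haar system norm} is a norm $\|\cdot\|_E$ on the dyadic step functions such that $\|1\|_E=1$ and $\|f\|_E$ depends only on the distribution of $|f|$. Those not equivalent to $\|\cdot\|_\infty$ are the norms of the separable rearrangement-invariant spaces; see \cite[Section 3]{KMS}. We apply $\|\cdot\|_E$ equally to functions of finitely many coordinates on a Cantor group, which we also call step functions.

Such a norm is monotone in $|f|$ and satisfies $\|f\|_1\le\|f\|_E\le\|f\|_\infty$. Conditional expectation with respect to finitely many step functions is contractive for it. These facts are collected in \cite[Section 2.2]{KS}.

Let $\nu(n)$ be the norm of the indicator of a set of measure $2^{-n}$. Since $\nu(n+1)\le\nu(n)\le2\nu(n+1)$, both $\nu(n)$ and $2^{-n}/\nu(n)$ are non-increasing. Averaging over $A$ gives
\begin{equation}\label{holder}
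\E(\chi_A|f|)\le 2^{-n}\nu(n)^{-1}\|f\|_E\qquad\text{if }|A|=2^{-n}.
\end{equation}
Also, $\|f\|_E\ge\inf_n\nu(n)\,\|f\|_\infty$. Hence $\nu(n)\to0$ unless the norm is equivalent to $\|\cdot\|_\infty$.

\section{The Bourgain-Rosenthal-Schechtman spaces and their layers}

We associate a space to every forest, identify the forests that give the Bourgain-Rosenthal-Schechtman spaces, and define the projections $P_j$.

\subsection{Spaces indexed over forests}
A \emph{forest} is a countable partially ordered set $F$ in which the strict predecessors of each node $t$ form a finite chain. Their number is denoted by $|t|$. An \emph{order embedding} is an injection $\phi$ such that $s<t$ if and only if $\phi(s)<\phi(t)$. It satisfies $|\phi(t)|\ge|t|$.

\begin{ntt}
Give $\Omega_F=\{-1,1\}^F$ the uniform product measure. Let $r_t$ be the coordinate functions, $w_A=\prod_{t\in A}r_t$ the Walsh functions, and $\Sigma_t=\sigma(r_s:s<t)$. Put
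\[H_t=\{\chi_Kr_t:K\text{ an atom of }\Sigma_t\},\qquad W_t=\operatorname{span}H_t,\qquad \PP_F=\operatorname{span}\bigcup_{t\in F}W_t.\]
The space $W_t$ is also spanned by the $w_A$ for which $A$ is a chain with maximum $t$. The orthogonal projection onto it is $\Delta_tf=r_t\E(r_tf|\Sigma_t)$.
\end{ntt}

\begin{dfn}\label{norms}
Fix a Haar system norm $\|\cdot\|_E$ and one of the following norms on $\PP_F$:
\begin{enumerate}
\item[(RI)] $\|f\|=\|f\|_E$, where $\|\cdot\|_E$ is not equivalent to $\|\cdot\|_\infty$;
\item[(H)] $\|f\|=\|Sf\|_E$, where $Sf=(\sum_t|\Delta_tf|^2)^{1/2}$.
\end{enumerate}
The completion of $\PP_F$ is denoted by $X_F$.
\end{dfn}

List $\bigcup_tH_t$ so that $H_s$ precedes $H_t$ whenever $s<t$. This is a martingale difference sequence and a monotone basis of $X_F$, the \emph{standard basis}. Its coordinate functionals are $\|h\|_2^{-2}\langle h,\cdot\rangle$. In case (H) it is $1$-unconditional. In both cases,
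\begin{equation}\label{level}
\|\Delta_tf\|_1\le\|\Delta_tf\|_E=\|\Delta_tf\|\le\|f\|.
\end{equation}
If $G\subset F$ is downward closed, then on $\PP_F$ the map $\sum_{t\in G}\Delta_t$ is the conditional expectation onto the coordinates in $G$. It is therefore a contractive projection of $X_F$ onto $X_G$.

\subsection{The forests $F_\alpha$}
Let $F_0=\emptyset$. Obtain $F_{\beta+1}$ from $F_\beta$ by adding a new least node, which is given \emph{rank} $\beta$. For a limit ordinal $\alpha$, let $F_\alpha$ be the disjoint union of mutually incomparable copies of the $F_\beta$, $\beta<\alpha$, called its \emph{summands}. Nodes keep their ranks in these operations, and $\rho(t)$ is the rank of $t$.

We write $\PP_\alpha$, $X_\alpha$, $\Omega_\alpha$ for the objects associated with $F_\alpha$. A function belongs to $\R\oplus\PP_{\beta+1}$ exactly when its two sections in the new coordinate belong to $\R\oplus\PP_\beta$. Different summands carry independent functions. Hence, for the $L_p$ norm, $X_\alpha$ is $R_\alpha^{p,0}$ with its standard basis.

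The following facts are immediate by induction. The ranks in $F_\alpha$ are precisely the ordinals below $\alpha$. The strict successors of $t$ form a copy of $F_{\rho(t)}$, with the same ranks. The nodes of rank at least $\beta$ in $F_{\beta+\gamma}$ form a downward closed copy of $F_\gamma$, in which rank $\beta+\eta$ becomes rank $\eta$. In particular, the projection $\sum_{\beta\le\rho(t)<\beta'}\Delta_t$ is a difference of two contractions, so its norm is at most $2$.

\begin{lem}\label{embed}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every strictly increasing $g:[0,\gamma)\to[0,\alpha)$ there is an order embedding $\phi:F_\gamma\to F_\alpha$ with $\rho\circ\phi=g\circ\rho$.
\item If $\alpha$ is a limit ordinal, every countable disjoint union of forests $F_\gamma$ with $\gamma\le\alpha$, repetitions allowed, has a rank-preserving order embedding into $F_\alpha$.
\end{enumerate}
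\end{lem}

\begin{proof}
We prove (a) by induction on $\gamma$. If $\gamma=\delta+1$, send the least node to a node of rank $g(\delta)$ and apply the inductive hypothesis to their successors. If $\gamma$ is a limit, then so is $\alpha'=\sup g$, and $F_\alpha$ contains a copy of $F_{\alpha'}$ with the same ranks. Embed each summand $F_\delta$ of $F_\gamma$ into the summand $F_{g(\delta)}$ of this copy.

The forest in (b) is a countable disjoint union of forests $F_\delta$ with $\delta<\alpha$. Give each its own summand $F_{\delta'}$ with $\delta\le\delta'<\alpha$, and use (a).
\end{proof}

\subsection{Layers and stems}
For $\alpha$ as in \eqref{cnf}, the \emph{layers} of $F_\alpha$ and their projections are
\[Z_j=\{t:\alpha_{j-1}\le\rho(t)<\alpha_j\},\qquad P_j=\sum_{t\in Z_j}\Delta_t,\qquad1\le j\le N.\]
We have $\|P_j\|\le2$ and $\|P_N\|=1$.

Let $\beta$ be zero or a limit ordinal. The $n$ nodes of rank at least $\beta$ in $F_{\beta+n}$ form a chain $\Lambda$, the \emph{stem}, which lies below a copy of $F_\beta$. Every $f\in\PP_{\beta+n}$ has a unique expression
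\begin{equation}\label{sections}
f=f_0+\sum_K\chi_Kf_K,\qquad f_0\in\PP_\Lambda,\quad f_K\in\PP_\beta,
\end{equation}
where $K$ runs through the $2^n$ atoms of $\sigma(r_t:t\in\Lambda)$. For $g\in\PP_\beta$, the number $\|\chi_Kg\|$ does not depend on $K$, so $\|\chi_Kg\|\le\|g\|\le2^n\|\chi_Kg\|$. Since $\|f_0\|\le\|f\|$ and $\|\chi_Kf_K\|\le\|f-f_0\|$, we obtain $\|f_K\|\le2^{n+1}\|f\|$.

\section{Twisted distributional embeddings}

We introduce the embeddings used in Theorem \ref{A} and compute their effect on diagonal operators.

\begin{dfn}
Let $\phi:G\to F$ be an order embedding. For $s\in G$, let $\theta_s$ be a $\{-1,1\}$-valued $\Sigma_{\phi(s)}$-measurable function. The \emph{twisted embedding over $\phi$} with signs $(\theta_s)$ is defined on the step functions on $\Omega_G$ by
\[Jf=f\big((\theta_sr_{\phi(s)})_{s\in G}\big).\]
If all signs equal $1$, we write $J=J_\phi$. Let $J^\dagger$ be the $L_2$-adjoint of $J$.
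\end{dfn}

\begin{prop}\label{twisted}
A twisted embedding $J$ preserves distributions and extends to an isometry $X_G\to X_F$. Its adjoint extends to a contraction $X_F\to X_G$, and $J^\dagger J=id$.
\end{prop}

\begin{proof}
Let $\tau:\Omega_F\to\Omega_F$ multiply the coordinate $\phi(s)$ by $\theta_s$, for each $s$, and fix the other coordinates. The change in each coordinate depends only on its predecessors. Hence $\tau$ induces a permutation of $\{-1,1\}^{F'}$ for every finite downward closed $F'\subset F$. Thus $Uf=f\circ\tau$ preserves distributions and maps each $W_u$, and each space of $\Sigma_u$-measurable functions, onto itself.

We have $J=UJ_\phi$ and $J^\dagger=J_\phi^\dagger U^{-1}$. The map $J_\phi^\dagger$ sends $w_{\phi(A)}$ to $w_A$ and annihilates the other Walsh functions. So $J$ maps $W_s$ into $W_{\phi(s)}$, while $J^\dagger$ maps $W_{\phi(s)}$ into $W_s$ and annihilates the other spaces $W_u$. Since $JJ^\dagger$ is a conditional expectation, $J^\dagger$ is contractive for $\|\cdot\|_E$. This settles case (RI). For case (H), note that $S(Jf)=J(Sf)$ and, by Jensen's inequality, $S(J^\dagger f)\le J^\dagger(Sf)$.
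\end{proof}

A composition of twisted embeddings is a twisted embedding over the composition of the order embeddings. Twisted embeddings into distinct summands combine into a twisted embedding of the disjoint union of their domains. A twisted embedding of $F_\beta$ into itself extends to $F_{\beta+n}$ by fixing the stem coordinates.

\begin{ntt}
A \emph{symbol} on $F$ is a family $d=(d_t)_{t\in F}$ of $\Sigma_t$-measurable functions with values in some $\R^m$, such that $\|d\|_\infty=\sup_t\|d_t\|_\infty<\infty$. Here $\R^m$ has the maximum norm. A scalar symbol defines the diagonal map
\[M_df=\sum_td_t\Delta_tf,\qquad f\in\PP_F.\]
Let $\|d\|_M\in[0,\infty]$ be its norm. For a vector-valued symbol, take the maximum over the $m$ coordinates. Clearly $\|d\|_\infty\le\|d\|_M$.

The \emph{diagonal symbol} of an operator $T$ is given by $d_t=\|h\|_2^{-2}\langle h,Th\rangle$ on the support of $h\in H_t$. For a twisted embedding $J$ over $\phi:G\to F$, put
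\[(J^\sharp d)_s=J^\dagger d_{\phi(s)},\qquad s\in G.\]
\end{ntt}

\begin{lem}\label{symbols}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $J^\sharp d$ is a symbol, and each value of $(J^\sharp d)_s$ is the average of $d_{\phi(s)}$ over a set of atoms of $\Sigma_{\phi(s)}$. Moreover, $\E(J^\sharp d)_s=\E d_{\phi(s)}$ and, coordinatewise, $J^\dagger M_dJ=M_{J^\sharp d}$. In particular, $\|J^\sharp d\|_M\le\|d\|_M$ and $(J_1J_2)^\sharp=J_2^\sharp J_1^\sharp$.
\item If $F$ is a disjoint union of forests $G_i$, then $\|d\|_M\le\sum_i\|d|_{G_i}\|_M$.
\item Let $d$ be a symbol on $F_{\beta+n}$, and let $\Lambda$ be the stem. Let $d^K$ be the symbol on $F_\beta$ obtained by fixing the stem coordinates at the atom $K$. Then
\[\|d\|_M\le n\max_{t\in\Lambda}\|d_t\|_\infty+2^{2n+1}\max_K\|d^K\|_M.\]
\end{enumerate}
\end{lem}

\begin{proof}
The formula $J^\dagger=J_\phi^\dagger U^{-1}$ shows that $J^\dagger d_{\phi(s)}$ is $\Sigma_s$-measurable. Its value on an atom $K$ is $|K|^{-1}\langle J\chi_K,d_{\phi(s)}\rangle$, and $J\chi_K$ is the indicator of a set in $\Sigma_{\phi(s)}$ of measure $|K|$. Since $J$ is multiplicative, $J^\dagger(d_{\phi(s)}Jf)=(J^\dagger d_{\phi(s)})f$ for $f\in W_s$. This proves (a). Part (b) holds because each $G_i$ is downward closed. Part (c) follows from \eqref{level} and the estimates after \eqref{sections}.
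\end{proof}

\section{The orthogonal reduction to $N(\alpha)$ scalars}\label{reduction}

Theorem \ref{A} is the case $\psi=id$ of the next statement. The freedom to prescribe $\psi$ is used only in Section \ref{factorization}. An order embedding is \emph{layer-preserving} if it maps each layer into itself, and we use the same term for twisted embeddings over it.

\begin{thm}\label{main}
Let $\alpha$ be as in \eqref{cnf}, $T$ an operator on $X_\alpha$ with diagonal symbol $d$, $\psi:F_\alpha\to F_\alpha$ an order embedding, and $\epsilon>0$. There are a layer-preserving $\phi:F_\alpha\to F_\alpha$, a twisted embedding $J$ over $\psi\phi$, and averages $c_1,\ldots,c_N$ of diagonal entries of $T$ such that
\[\Big\|J^\dagger TJ-\sum_{j=1}^Nc_jP_j\Big\|<\epsilon\qquad\text{and}\qquad|\E d_{\psi\phi(t)}-c_j|<\epsilon\quad(t\in Z_j).\]
\end{thm}

We first make the operator diagonal and then stabilize its symbol.

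\subsection{The reduction to a diagonal operator}

\begin{prop}\label{diag}
Under the assumptions of Theorem \ref{main}, there are a rank-preserving order embedding $\phi$ and a twisted embedding $J$ over $\psi\phi$ with $\|J^\dagger TJ-M_{J^\sharp d}\|<\epsilon$.
\end{prop}

We need two lemmas. The second is the estimate from \cite{L,Sp}, whose short proof we include.

\begin{lem}\label{null}
Let $g_n\in W_{u_n}$, where $|g_n|\le1$ and $|u_n|\to\infty$. Then $g_n\to0$ weakly in $X_F$, and $\langle g_n,f\rangle\to0$ for every $f\in X_F$.
\end{lem}

\begin{proof}
The second assertion is clear on $\PP_F$ and follows in general from \eqref{level}. For the first, it suffices to show that the average $g$ of $k$ terms with distinct nodes tends to zero in norm, uniformly, as $k\to\infty$. In case (H), $Sg\le k^{-1/2}$. In case (RI), $|g|\le1$ and $\|g\|_2^2\le1/k$. For $\eta>0$ we have $\|g\|_E\le\eta+\|\chi_{[|g|>\eta]}\|_E$, and the last term tends to zero because $\nu(n)\to0$.
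\end{proof}

\begin{lem}\label{HS}
If $T$ is an operator on $X_F$ and $|u|,|v|\ge\ell$, then
\[\sum_{a\in H_u}\sum_{b\in H_v}\langle a,Tb\rangle^2\le2^{-\ell/2}\|T\|^2.\]
\end{lem}

\begin{proof}
Denote the sum by $\Theta$. By \eqref{holder} and \eqref{level}, every $f\in X_F$ satisfies
\[\sum_{a}\langle a,f\rangle^2\le\max_a|\langle a,f\rangle|\sum_a|\langle a,f\rangle|\le2^{-\ell}\nu(\ell)^{-1}\|f\|^2.\]
Every sum $\sum_b\pm b$ has norm one. Taking $f=T\sum_b\pm b$ and averaging over signs gives $\Theta\le2^{-\ell}\nu(\ell)^{-1}\|T\|^2$. In the same way, $\sum_bx^*(b)^2\le\nu(\ell)\|x^*\|^2$ for $x^*\in X_F^*$. The functional $x^*=\langle\sum_a\pm a,T\,\cdot\,\rangle$ has norm at most $\|T\|$, so averaging gives $\Theta\le\nu(\ell)\|T\|^2$. Take the geometric mean of the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
If $\rho(t)=\beta+k$, with $\beta$ zero or a limit, there is a unique $t^*\ge t$ of rank $\beta$. Call the fibres of $t\mapsto t^*$ \emph{blocks}, and call $\beta$ the \emph{base} of the block of $t$. A block is a finite chain whose ranks, read from the top, are $\beta,\beta+1,\ldots$. Two distinct blocks are either incomparable or one lies entirely below the other, so the blocks form a forest. If $\beta'<\beta$, where $\beta$ is a limit and $\beta'$ is zero or a limit, then $F_\beta$ has minimal blocks of base $\beta'$ and of every length: the stems of its summands $F_{\beta'+L}$.

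Enumerate the blocks as $(\Lambda_n)$, with predecessors first. We choose distinct blocks $\Lambda_n'$ recursively, with $\Lambda_n'$ of the same base as $\Lambda_n$. It is to be minimal if $\Lambda_n$ is minimal, and immediately above $\Lambda'_m$ if $\Lambda_n$ is immediately above $\Lambda_m$. Let $\phi$ map $\Lambda_n$ increasingly onto the top $\#\Lambda_n$ nodes of $\Lambda_n'$. Any such choices give a rank-preserving order embedding. As $\Lambda_n'$ may be arbitrarily long, we can arrange $|\psi\phi(t)|\ge\ell$ on $\Lambda_n$ for any prescribed $\ell$. At step $n$ we also choose the signs $\theta_t$, $t\in\Lambda_n$. This determines $Jh$ for the basis vectors $h$ at nodes of $\Lambda_n$.

For basis vectors $h,h'$, put $e(h,h')=\langle Jh,(T-M_d)Jh'\rangle$. Finitely many of these numbers are determined at step $n$. We claim that they can all be made arbitrarily small.

If one vector belongs to $\Lambda_n$ and the other to an earlier block, then $e(h,h')=\langle Jh,TJh'\rangle$. By Lemma \ref{null}, this tends to zero as $\ell\to\infty$, uniformly in the new signs.

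Now let $h\in H_s$ and $h'\in H_t$ with $s,t\in\Lambda_n$. Choose the values of all new signs, on all atoms, independently and uniformly at random. With $u=\psi\phi(s)$ and $v=\psi\phi(t)$, we can write
\[Jh=\sum_{a\in H_u}\iota_a\theta_aa,\qquad Jh'=\sum_{b\in H_v}\iota'_b\theta_bb.\]
Here $\theta_a$ is the value of $\theta_s$ on the support of $a$, and $\iota_a\in\{0,1\}$ depends only on the signs at predecessors of $s$. The same holds for $\theta_b$, $\iota_b'$, and $t$. Therefore
\[e(h,h')=\sum_{a\ne b}\iota_a\iota_b'\theta_a\theta_b\langle a,Tb\rangle.\]
If $s=t$, condition on the earlier signs and use the orthogonality of the products $\theta_a\theta_b$ over unordered pairs. The second moment is at most $2\sum_{a,b}\langle a,Tb\rangle^2$. If $s<t$, integrating the signs at $t$ bounds the second moment by the mean of $\sum_b\langle Jh,Tb\rangle^2$. Integrating those at $s$ bounds this by $\sum_{a,b}\langle a,Tb\rangle^2$. The case $t<s$ is symmetric. By Lemma \ref{HS}, every second moment is at most $2^{1-\ell/2}\|T\|^2$. The number of pairs does not depend on $\ell$, and the claim follows.

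We may thus ensure that $\sum_{h,h'}\|h\|_2^{-2}\|h'\|_2^{-2}|e(h,h')|<\epsilon$. The series
\[\sum_{h,h'}\|h\|_2^{-2}\|h'\|_2^{-2}e(h,h')\langle h',\cdot\,\rangle h\]
then defines an operator of norm less than $\epsilon$. By Lemma \ref{symbols}(a), it has the same matrix as $J^\dagger TJ-M_{J^\sharp d}$.
\end{proof}

\subsection{The stabilization of symbols}
We identify $c=(c_1,\ldots,c_N)\in(\R^m)^N$ with the symbol that equals $c_j$ on $Z_j$. Note that $\|c\|_M\le2N\|c\|_\infty$. Vector values are needed in the induction below, because all sections over a stem must be stabilized by the same embedding.

\begin{prop}\label{stab}
Let $\alpha$ be a countable limit ordinal, $d$ an $\R^m$-valued symbol on $F_\alpha$, and $\epsilon>0$. There are a layer-preserving twisted embedding $J$ of $F_\alpha$ into itself and $c\in(\R^m)^{N(\alpha)}$ such that $\|J^\sharp d-c\|_M<\epsilon$.
\end{prop}

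\begin{proof}
We use induction on $\alpha$, for all $m$ at once. With the notation of \eqref{cnf}, put $\alpha'=\alpha_{N-1}$ and $\xi=\xi_N$, so that $\alpha=\alpha'+\omega^\xi$. In the following claim, the layers of $F_\delta$ are those it inherits as a summand of $F_\alpha$.

\begin{clm}
Let $\delta<\alpha$ and $\eta>0$. For infinitely many $\beta<\alpha$, there are a layer-preserving twisted embedding $J$ of $F_\delta$ into the summand $F_\beta$ and $c\in(\R^m)^N$ such that
\[\|c\|_\infty\le\|d\|_\infty+1\qquad\text{and}\qquad\|J^\sharp d-c\|_M<\eta.\]
\end{clm}

By Lemmas \ref{embed}(a) and \ref{symbols}(a), we may increase $\delta$ when proving the claim. Below, $\eta'\in(0,1)$ is a small number fixed before the large integer $L$.

\emph{Case 1: $\xi=1$.} We may assume $\delta=\alpha'+n$ with $n\ge1$. Take $\beta=\alpha'+L$ and let $\Lambda$ be the stem of the summand $F_\beta$. If $\alpha'>0$, apply the inductive hypothesis to the $\R^{m2^L}$-valued symbol $(d^K)_K$ on $F_{\alpha'}$, with error $2^{-2L-1}\eta'$. Extend the resulting embedding by fixing the stem. By Lemma \ref{symbols}(c), we obtain $J_1$ and a symbol $e$ on $F_\beta$ with $\|J_1^\sharp d-e\|_M<\eta'$, where
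\[e_t=d_t\quad(t\in\Lambda),\qquad e_t=g_j\quad(t\in Z_j\cap F_\beta,\ j<N).\]
Each $g_j$ is a function of the stem coordinates, bounded by $\|d\|_\infty+1$. If $\alpha'=0$, take $J_1=id$ and $e=d$.

For large $L$, the pigeonhole principle gives $u_1<\cdots<u_n$ in $\Lambda$ such that $|u_i|\ge L/2$ and every $\E d_{u_i}$ is within $\eta'$ of $c_N:=\E d_{u_1}$. Put $c_j=\E g_j$ for $j<N$. Let $J_2$ be the twisted embedding that sends the stem of $F_\delta$ to $u_1,\ldots,u_n$, with independent random signs on all atoms, and fixes the coordinates of $F_{\alpha'}$.

If $g$ is a scalar function of the coordinates in $\Lambda$, then
\[J_2^\dagger g=\E g+\sum_{A\neq\emptyset}\langle g,J_2w_A\rangle w_A,\]
where $A$ runs through subsets of the stem of $F_\delta$. If $\max A$ is sent to $u_i$, integration over the signs at $u_i$ shows that $\langle g,J_2w_A\rangle$ has second moment
\[\sum_{a\in H_{u_i}}\langle g,a\rangle^2\le2^{-L/2}\|g\|_\infty^2.\]
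Apply this to the coordinates of $g_1,\ldots,g_{N-1},d_{u_1},\ldots,d_{u_n}$. The number of coefficients involved does not depend on $L$. For every large $L$ there is therefore a choice of signs with $\|J_2^\dagger g-\E g\|_\infty<\eta'$ for all these functions.

For this choice, $J_2^\sharp e-c$ is bounded by $2\eta'$ on the stem. Each of its sections is constant on the layers of $F_{\alpha'}$ and bounded by $\eta'$. With $J=J_1J_2$, Lemma \ref{symbols} gives
\[\|J^\sharp d-c\|_M\le(1+2n+2^{2n+2}N)\eta'.\]
This is less than $\eta$ if $\eta'$ was chosen small enough.

\emph{Case 2: $\xi\ge2$.} We may assume $\delta=\alpha'+\omega^\zeta n$ with $1\le\zeta<\xi$ and $n\ge1$. Take $\beta=\alpha'+\omega^\zeta L$, so that $N(\beta)=N-1+L$. The inductive hypothesis gives $J_1$ and a symbol $e$ on the summand $F_\beta$ with $\|J_1^\sharp d-e\|_M<\eta'$. Here $J_1$ preserves the $N-1+L$ layers determined by $\beta$, and $e$ is constant on each of them. Also $\|e\|_\infty\le\|d\|_\infty+1$.

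Let $c_1,\ldots,c_{N-1}$ be the first $N-1$ values of $e$. For large $L$, some $n$ of the last $L$ values lie within $\eta'$ of one of them, which we call $c_N$. Let $g:[0,\delta)\to[0,\beta)$ fix the ordinals below $\alpha'$ and map the following $n$ intervals of length $\omega^\zeta$ increasingly onto the selected intervals of ranks. Take $\phi$ from Lemma \ref{embed}(a). Then $J_\phi^\sharp e-c$ vanishes on ranks below $\alpha'$ and is a constant of size at most $\eta'$ on each of the $n$ remaining intervals. So $J=J_1J_\phi$ satisfies $\|J^\sharp d-c\|_M\le(1+2n)\eta'$. The claim is proved.

Choose $\delta_k\uparrow\alpha$. The claim gives embeddings $J_k$ of $F_{\delta_k}$ into distinct summands, and a bounded sequence $(c^{(k)})$, with $\|J_k^\sharp d-c^{(k)}\|_M\to0$. After passing to a subsequence, $c^{(k)}\to c$, and hence $\|J_k^\sharp d-c\|_M\to0$. List the ordinals below $\alpha$ as $(\gamma_i)_{i\ge1}$. Choose distinct $k_i$ with $\gamma_i\le\delta_{k_i}$ and $\|J_{k_i}^\sharp d-c\|_M<2^{-i}\epsilon$. Embed the summand $F_{\gamma_i}$ into $F_{\delta_{k_i}}$, preserving ranks, and compose with $J_{k_i}$. These maps combine into a layer-preserving twisted embedding, and Lemma \ref{symbols}(b) completes the proof.
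\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\epsilon/(2N+2)$. Take $J_1$ from Proposition \ref{diag} with error $\eta$. Apply Proposition \ref{stab} to $J_1^\sharp d$, with error $\eta$, to get $J_2$ and $c$. Then $J=J_1J_2$ has the required form, and
\[\|J^\dagger TJ-M_c\|<2\eta,\qquad\|J^\sharp d-c\|_\infty<\eta.\]
Replace each $c_j$ by a value of $(J^\sharp d)_t$ for some $t\in Z_j$. This changes $c_j$ by less than $\eta$ and $M_c$ by less than $2N\eta$. The remaining assertions follow from Lemma \ref{symbols}(a).
\end{proof}

\begin{rem}
For $\psi=id$, our order embedding maps blocks into blocks, and distinct blocks into distinct blocks. The indices $\lambda\in\mathcal T_\alpha$ of \cite{KM2} correspond to pairs $(\Lambda,K)$, where $\Lambda$ is a block and $K$ is an atom of $\Sigma_{\min\Lambda}$. If $\Lambda$ is mapped into $\Lambda'$, let $\mathcal M_\lambda$ consist of the pairs $(\Lambda',K')$ with $\chi_{K'}\le J\chi_K$. These sets, with the restrictions of $J$ to the atoms $K'$, form a distributional embedding scheme $\Psi$ in the sense of \cite{KM2}, and $J=T_\Psi$.
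\end{rem}

\section{The optimality of the reduction}\label{optimality}

Let $\overline{\PP}_\alpha$ be the closure of $\PP_\alpha$ in $L_1$. Throughout this section, $J:\PP_\alpha\to\overline{\PP}_\alpha$ is an arbitrary distributional embedding, extended by $J1=1$. This covers all our norms. We will see that $J$ maps $\PP_\alpha$ into itself. Thus the matrix entries $\langle Jh,TJh'\rangle$ of $J^\dagger TJ$ are defined even if $J^\dagger$ is unbounded.

The main point is that no embedding can move a layer entirely off itself.

\begin{thm}\label{rigid}
Let $\alpha$ be as in \eqref{cnf}, $1\le j\le N$, and $0<\epsilon<1$. There is a basis vector $h$ at a node of $Z_j$ with $\|P_jJh\|_2^2>(1-\epsilon)\|h\|_2^2$.
\end{thm}

\subsection{Cylinders and ranks}
In this subsection $\alpha$ is any countable ordinal. A \emph{cylinder} is an atom $C$ of $\sigma(r_s:s\le u)$ for some node $u$, and its rank is $\rho(C)=\rho(u)$. We also regard $\Omega_\alpha$ as a cylinder, of rank $\alpha$. Let $F^C$ be the forest of strict successors of $u$, or $F_\alpha$ if $C=\Omega_\alpha$. It is a copy of $F_{\rho(C)}$, and the cylinders contained in $C$ correspond to the cylinders of $F^C$. The indicators of cylinders span $\R\oplus\PP_\alpha$.

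For $\alpha=\omega$, the following lemma amounts to \cite[Theorem 2.1]{Sa}, and the limit step uses the same argument.

\begin{lem}\label{boolean}
If $\chi_B\in\R\oplus\overline{\PP}_\alpha$, then, up to a null set, $B$ is a finite disjoint union of cylinders $C_i$ such that every cylinder contained in $B$ is contained in some $C_i$.
\end{lem}

\begin{proof}
We use induction on $\alpha$ and may assume $0<|B|<1$. If $\alpha$ is a successor, apply the inductive hypothesis to the two sections of $B$ in the least coordinate. Every proper cylinder lies in one of the two halves.

Let $\alpha$ be a limit and put $f=\chi_B-|B|$. The conditional expectation $g$ of $f$ onto some summand $F_\beta$ is non-zero. The function $f-g$ depends only on coordinates outside this summand, since that is true on $\PP_\alpha$. A sum of two independent non-constant random variables has at least three points in its essential range. Hence $f=g$. A cylinder from another summand is independent of $B$ and so is not contained in $B$. Apply the inductive hypothesis in $F_\beta$.
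\end{proof}

We call the $C_i$ the \emph{components} of $B$. Let $B^{(\beta)}$ be the union of the components of rank at least $\beta$. Equivalently, it is the union of all cylinders of rank at least $\beta$ inside $B$, so it increases with $B$.

For a cylinder $C$, the function $J\chi_C$ is the indicator of a set $\widetilde C$ with $|\widetilde C|=|C|$, to which Lemma \ref{boolean} applies. In particular, $J\PP_\alpha\subset\PP_\alpha$. By linearity, a finite partition of $C$ into cylinders $D$ gives a partition of $\widetilde C$ into the sets $\widetilde D$.

\begin{lem}\label{propagation}
Let $\beta,\beta'$ be ordinals and $\epsilon>0$. Assume that $|\widetilde C^{(\beta')}|\ge\epsilon|C|$ for all cylinders $C$ with $\rho(C)\ge\beta$. If $\gamma$ is zero or a limit ordinal, then
\[|\widetilde C^{(\beta'+\gamma)}|\ge\epsilon|C|\qquad\text{whenever }\rho(C)\ge\beta+\gamma.\]
\end{lem}

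\begin{proof}
Write $\gamma=\omega\zeta$ and use induction on $\zeta$. If $\zeta$ is a limit, then $\widetilde C^{(\beta'+\gamma)}=\widetilde C^{(\beta'+\omega\zeta')}$ for some $\zeta'<\zeta$, because $\widetilde C$ has finitely many components. For the successor step, after renaming $\beta$ and $\beta'$, it suffices to treat $\gamma=\omega$.

Let $\rho(C)\ge\beta+\omega$. A cylinder of rank below $\beta'+\omega$ contains only finitely many cylinders of rank at least $\beta'$. So there is $n$ such that every cylinder of rank at least $\beta'$ in $\widetilde C$ either lies in $\widetilde C^{(\beta'+\omega)}$ or has measure greater than $2^{-n}$.

The forest $F^C$ has a node of rank $\beta+n$, and above it a node $u$ of rank $\beta$ with $|u|\ge n$. Fixing the coordinates up to $u$ partitions $C$ into cylinders $D$ of rank $\beta$ and measure at most $2^{-n}$. By the choice of $n$, the disjoint sets $\widetilde D^{(\beta')}$ lie in $\widetilde C^{(\beta'+\omega)}$. Their total measure is at least $\epsilon\sum_D|D|=\epsilon|C|$.
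\end{proof}

Taking $\beta=\beta'=0$ and $\epsilon=1$, we obtain, for $\gamma$ zero or a limit,
\begin{equation}\label{up}
\rho(C)\ge\gamma\quad\Longrightarrow\quad\text{all components of $\widetilde C$ have rank at least $\gamma$}.
\end{equation}
In this case $\widetilde C$ depends only on coordinates of rank at least $\gamma$.

\subsection{The number of scalars}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $\beta=\alpha_{j-1}+\omega$ and $\beta'=\alpha_j+\omega$. Define $\gamma$ by $\beta+\gamma=\alpha$. It is zero or a limit, and
\[\beta'+\gamma=\alpha_j+\omega^{\xi_j}+\cdots+\omega^{\xi_N}>\alpha,\]
because this is the normal form \eqref{cnf} with its $j$th term repeated. No cylinder has such a large rank, so the conclusion of Lemma \ref{propagation} fails for $\Omega_\alpha$. Hence some cylinder $C$ satisfies
\[\rho(C)\ge\beta\qquad\text{and}\qquad|\widetilde C^{(\beta')}|<\epsilon|C|.\]
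We may assume that $\rho(C)$ is a limit. Otherwise, partition $C$ by fixing the stem of $F^C$. The pieces have limit rank at least $\beta$, and one of them satisfies the same inequality.

Now $F^C$ has minimal nodes $t_n$ of rank $\alpha_{j-1}+n$, $n\ge1$. The functions $h_n=\chi_Cr_{t_n}$ are basis vectors at nodes of $Z_j$. Each is a difference of indicators of two cylinders of rank at least $\alpha_{j-1}$. By \eqref{up}, $P_iJh_n=0$ for $i<j$.

Let $Q$ be the conditional expectation onto the coordinates of rank at least $\alpha_j$. On $\PP_\alpha$ it equals $\sum_{i>j}P_i$. The sequence $(Jh_n)$ is orthogonal and $|Jh_n|=\chi_{\widetilde C}$. Let $C'$ be a component of $\widetilde C$ of rank below $\beta'$. By Lemma \ref{boolean}, $\chi_{C'}Jh_n$ is a combination of indicators of cylinders contained in $C'$. All such cylinders together involve only finitely many coordinates of rank at least $\alpha_j$. Thus $Q(\chi_{C'}Jh_n)$ is a weakly null sequence in a fixed finite-dimensional subspace of $L_2$, and it tends to zero. Only the other components remain, so
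\[\limsup_n\|QJh_n\|_2^2\le|\widetilde C^{(\beta')}|<\epsilon|C|.\]
Since $\|Jh_n\|_2^2=\|h_n\|_2^2=|C|$, we may take $h=h_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
More generally, let $T=\sum_ic_iP_i$. The diagonal entry of $J^\dagger TJ$ at $h$ is $\|h\|_2^{-2}\sum_ic_i\|P_iJh\|_2^2$. By Theorem \ref{rigid}, $c_j$ is a limit of such entries at nodes of $Z_j$. If $\|J^\dagger TJ-D\|<\epsilon$, then $D$ has an entry on $Z_j$ at distance less than $\epsilon$ from $c_j$. For $c_j=j$ and $\epsilon=1/2$, these $N$ entries are distinct.
\end{proof}

The proof also gives
\[\Big\|J^\dagger\Big(\sum_jc_jP_j\Big)J-\sum_jc_j'P_j\Big\|\ge\max_j|c_j-c_j'|.\]
So none of the forms in Theorem \ref{A} reduces to another.

\begin{rem}\label{successor}
Let $\alpha=\beta+n$, with $\beta$ a limit and $n\ge1$. In the notation of \eqref{sections}, every operator $T$ on $X_\alpha$ reduces, with arbitrarily small error, to
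\[f\mapsto(Tf_0)_0+\sum_K\sum_{j=1}^{N(\beta)}c_{K,j}\chi_KP_jf_K\]
for suitable scalars $c_{K,j}$. To see this, run the proof of Proposition \ref{diag} with $\psi=id$, fixing the stem $\Lambda_1$ and omitting the pairs of vectors that both belong to it. Then apply Proposition \ref{stab} to all sections of the resulting symbol, and use Lemma \ref{symbols}(c).

This form is also optimal. By \eqref{up}, an arbitrary distributional embedding $J$ permutes the atoms $K$. So the operator $f_0\mapsto(Tf_0)_0$ can only be conjugated by a permutation of the atoms. Moreover, $J(\chi_Kg)=\chi_{\widetilde K}J_Kg$, where $J_K$ is a distributional embedding of $X_\beta$. Theorem \ref{rigid}, applied to each $J_K$, shows that all $2^nN(\beta)$ scalars are needed.
\end{rem}

\subsection{The failure in $L_\infty$}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Let $\alpha=\omega\cdot2$, and let $\pi:\Omega_\alpha\to\Omega_\alpha$ replace every coordinate of finite rank by $1$. Regard step functions as continuous functions. Then
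\[Tf=f\circ\pi-\E(f\circ\pi)\]
maps $\PP_\alpha$ into itself and has norm at most $2$ for $\|\cdot\|_\infty$.

Let $s$ be the least node of the summand $F_{\omega+1}$. The sets $C_\pm=[r_s=\pm1]$ are cylinders of rank $\omega$, so \eqref{up} gives $(Jr_s)\circ\pi=Jr_s$. Cylinders from different summands intersect, while $\widetilde C_+$ and $\widetilde C_-$ are disjoint and non-empty. Hence all cylinders contained in either set come from one summand $F_{\omega+m}$. For $t>s$, the function $Jr_t$ therefore depends only on that summand, and $(Jr_t)\circ\pi$ depends only on its $m$ stem coordinates.

Choose a chain $s<t_0<\cdots<t_m$. The vector $((Jr_{t_i})\circ\pi)_{i=0}^m$ takes at most $2^m$ values. So there is a mean-zero function $g:\{-1,1\}^{m+1}\to\{-1,1\}$ equal to $1$ on all of them. Put $f=r_sg(r_{t_0},\ldots,r_{t_m})\in\PP_\alpha$. Since $J$ preserves joint distributions, $Jf=(Jr_s)g(Jr_{t_0},\ldots,Jr_{t_m})$. Thus $TJf=Jr_s$. For every diagonal $D$, we get
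\[\langle r_s,(J^\dagger TJ-D)f\rangle=1,\]
because $r_s$ is a basis vector orthogonal to $f$. As $\|f\|_\infty=1$, the proof is complete.
\end{proof}

\section{The factorization properties}\label{factorization}

We now prove Theorem \ref{C}. Once general operators are allowed in place of distributional embeddings, the first layer alone suffices.

\subsection{The primary factorization property}

\begin{lem}\label{first}
Let $\alpha$ be as in \eqref{cnf}. There are operators $A,B$ on $X_\alpha$ with $AB=id$, $P_1B=B$, and $\|A\|\|B\|\le N(2N-1)$.
\end{lem}

\begin{proof}
The set $G_j=Z_j\cup\cdots\cup Z_N$ is a downward closed copy of $F_{\gamma}$, where $\gamma=\omega^{\xi_j}+\cdots+\omega^{\xi_N}\le\alpha$. In this copy, $Z_j$ consists of the nodes of rank below $\omega^{\xi_j}\le\alpha_1$. By Lemma \ref{embed}(b), there are order embeddings $\phi_j:G_j\to F_\alpha$ with disjoint ranges and $\phi_j(Z_j)\subset Z_1$. Since $J_{\phi_i}^\dagger J_{\phi_j}=0$ on $X_{G_j}$ for $i\ne j$, we may take $B=\sum_jJ_{\phi_j}P_j$ and $A=\sum_jJ_{\phi_j}^\dagger$.
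\end{proof}

\begin{prop}\label{pfp}
Let $\alpha$ be as in \eqref{cnf}, and let $T$ be an operator on $X_\alpha$ with diagonal symbol $d$.
\begin{enumerate}[label=(\alph*)]
\item For every $K>2N(2N-1)$, one of $T$ and $id-T$ is a $K$-factor of the identity.
\item Suppose that there are $\delta>0$ and an order embedding $\psi:F_\alpha\to F_\alpha$ such that $\E d_{\psi(t)}\ge\delta$ for every $t\in Z_1$ with a strict predecessor in $Z_1$. Then $T$ is a factor of the identity.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{main} and Lemma \ref{first} give $AJ^\dagger JB=id$ and
\[\|AJ^\dagger TJB-c_1id\|\le N(2N-1)\epsilon.\]
One of $|c_1|$ and $|1-c_1|$ is at least $1/2$, so (a) follows from a Neumann series when $\epsilon$ is small. For (b), use the given $\psi$ in Theorem \ref{main} and choose $s<t$ in $Z_1$. Then $\phi(s)<\phi(t)$ are in $Z_1$, so $c_1>\delta-\epsilon$. Conclude in the same way.
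\end{proof}

\subsection{Operators with large diagonal}
When the basis is conditional, the signs of the diagonal entries need not define a bounded multiplier. We show that if they do not, they can change substantially only a bounded number of times along a chain. They can then be corrected by conditional expectations.

\begin{prop}\label{fp}
If $\alpha$ is a countable limit ordinal, the standard basis of $X_\alpha$ has the factorization property.
\end{prop}

\begin{proof}
Let $T$ have diagonal symbol $d$, with $|d_t|\ge\delta>0$ everywhere, and put $v_t=\operatorname{sign}d_t$. If $M_v$ is bounded, apply Proposition \ref{pfp}(b) to $M_vT$. So assume that $M_v$ is unbounded. In particular, we are in case (RI). Call a pair $u<u'$ \emph{bad} if $\E(v_ud_{u'})\le\delta/2$.

\begin{clm}
There is a bound on the length $n$ of sequences of bad pairs $(u_i,u_i')$ with $u_1<u_1'<\cdots<u_n<u_n'$.
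\end{clm}

Consider such a sequence and $\sigma\in\{-1,1\}^n$. Put $B_i=[v_{u_i}=\sigma_i]$ and
\[\tilde r_i=\chi_{B_i}\theta_ir_{u_i}+\chi_{B_i^c}\theta_i'r_{u_i'},\]
where $\theta_i$ and $\theta_i'$ are independent random signs on the atoms of $\Sigma_{u_i}$ and $\Sigma_{u_i'}$. For each choice of signs, $(\tilde r_i)$ is a $\{-1,1\}$-valued martingale difference sequence, and hence is independent. Identify $F_n$ with $\{1,\ldots,n\}$. Then $Vw_A=\prod_{i\in A}\tilde r_i$ defines an isometry $V:X_n\to X_\alpha$. Its adjoint is given by a conditional expectation and is a contraction.

Average $V^\dagger TV$ over the signs. If $A\ne A'$, reversing $\theta_i$ and $\theta_i'$ for some $i\in A\triangle A'$ shows that $\langle Vw_A,TVw_{A'}\rangle$ has mean zero. If $A=A'$ and $i=\max A$, integration over $\theta_i,\theta_i'$ gives the mean
\[m_i(\sigma)=\E(\chi_{B_i}d_{u_i}+\chi_{B_i^c}d_{u_i'}).\]
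Therefore $\|\sum_im_i(\sigma)\Delta_i\|\le\|T\|$ on $X_n$. Moreover,
\[m_i(\sigma)-m_i(-\sigma)=\sigma_i\kappa_i,\qquad\kappa_i=\E\big(v_{u_i}(d_{u_i}-d_{u_i'})\big)\ge\delta/2.\]
So $\|\sum_i\sigma_i\kappa_i\Delta_i\|\le2\|T\|$ for every $\sigma$. By convexity,
\begin{equation}\label{uncond}
\Big\|\sum_{i=1}^n(-1)^i\Delta_i\Big\|\le4\|T\|/\delta\qquad\text{on }X_n.
\end{equation}

Suppose that \eqref{uncond} holds for every $n$. We use a standard device for martingale transforms. Given $f\in\PP_\alpha$, list a finite downward closed set containing its coordinates as $t_1,\ldots,t_k$, with predecessors first. For $y\in\{-1,1\}^{2k}$, define recursively $x_{t_i}=y_{2i}$ if $v_{t_i}(x)=1$, and $x_{t_i}=y_{2i-1}$ otherwise. The $x_{t_i}$ are independent uniform signs. The operator in \eqref{uncond}, with $n=2k$, takes $f(x(y))$ to $(M_vf)(x(y))$. Thus $M_v$ is bounded. This contradiction proves the claim.

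Let $k(t)$ be the greatest length of a sequence as in the claim with all its nodes at or below $t$. Viewed as a family of constant functions, $k$ is an integer-valued symbol. Proposition \ref{stab}, with $\epsilon=1/2$, gives an order embedding $\psi$ such that $k\circ\psi$ is constant on $Z_1$. If $s_0<s<t$ are in $Z_1$, the pair $\psi(s)<\psi(t)$ is not bad, since otherwise $k(\psi(t))>k(\psi(s_0))$.

Let $\mathcal A$ be the antichain of all $\psi(s)$, where $s\in Z_1$ has exactly one strict predecessor in $Z_1$. Define a symbol by $z_t=v_u$ if $t\ge u\in\mathcal A$, and $z_t=0$ on the set $G$ of remaining nodes. Each $v_u$, $u\in\mathcal A$, depends only on coordinates in $G$. Let $Q^\pm$ be the conditional expectation with respect to the functions
\[r_t\quad(t\in G)\qquad\text{and}\qquad\chi_{[v_u=\pm1]}r_t\quad(t\ge u\in\mathcal A).\]
On $W_t$, the map $Q^\pm$ is the identity if $t\in G$, and multiplication by $\chi_{[v_u=\pm1]}$ if $t\ge u\in\mathcal A$. Hence $M_z=Q^+-Q^-$ is bounded.

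The diagonal symbol of $M_zT$ is $(z_td_t)$. If $t\in Z_1$ has a strict predecessor in $Z_1$, then $\psi(t)\ge u$ for some $u\in\mathcal A$. Either $\psi(t)=u$, or the pair $u<\psi(t)$ is not bad. In both cases $\E(z_{\psi(t)}d_{\psi(t)})\ge\delta/2$. By Proposition \ref{pfp}(b), $M_zT$ is a factor of the identity, and so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Propositions \ref{pfp} and \ref{fp} cover limit ordinals, and $N(\omega^\xi)=1$ gives the stated constant. Let $\alpha=\beta+n$ with $\beta$ a limit. By \eqref{sections}, $X_\alpha$ is isomorphic to $X_G$, where $G$ is the disjoint union of $F_n$ and $2^n$ copies of $F_\beta$. By Lemma \ref{embed}(b) and Proposition \ref{twisted}, the identity of $X_\alpha$ factors through that of $X_\beta$.

Fix a stem atom $K$. For an operator $T$ on $X_\alpha$, define $T'$ on $X_\beta$ by $T'g=(T(\chi_Kg))_K$. This operator factors through $T$, its diagonal entries are among those of $T$, and $(id-T)'=id-T'$. Both properties therefore pass from $X_\beta$ to $X_\alpha$.
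\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. E. Alspach, \emph{Tensor products and independent sums of $\mathcal L_p$-spaces, $1<p<\infty$}, Mem. Amer. Math. Soc. \textbf{138} (1999), no. 660.

\bibitem{BRS} J. Bourgain, H. P. Rosenthal, and G. Schechtman, \emph{An ordinal $L^p$-index for Banach spaces, with application to complemented subspaces of $L^p$}, Ann. of Math. (2) \textbf{114} (1981), 193--228.

\bibitem{CD} R. M. Causey and C. Doebele, \emph{A Ramsey theorem for pairs in trees}, arXiv:1805.02748.

\bibitem{DJ} D. Dosev and W. B. Johnson, \emph{Commutators on $\ell_\infty$}, Bull. Lond. Math. Soc. \textbf{42} (2010), 155--169.

\bibitem{KM1} K. Konstantos and P. Motakis, \emph{Orthogonal factors of operators on the Rosenthal $X_{p,w}$ spaces and the Bourgain-Rosenthal-Schechtman $R_\omega^p$ space}, arXiv:2401.09583.

\bibitem{KM2} K. Konstantos and P. Motakis, \emph{Coordinate systems and distributional embeddings in Bourgain-Rosenthal-Schechtman spaces: a framework for operator reduction}, arXiv:2510.24487.

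\bibitem{KMS} K. Konstantos, P. Motakis, and T. Speckhofer, \emph{Bourgain-Rosenthal-Schechtman spaces in rearrangement-invariant and Hardy spaces}, arXiv:2610.13833.

\bibitem{KS} K. Konstantos and T. Speckhofer, \emph{Factorization in independent sums of Haar system Hardy spaces}, arXiv:2507.18600.

\bibitem{L} R. Lechner, \emph{Dimension dependence of factorization problems: Hardy spaces and $SL_n^\infty$}, arXiv:1802.02857.

\bibitem{LMMS} R. Lechner, P. Motakis, P. F. X. M\"uller, and Th. Schlumprecht, \emph{The space $L_1(L_p)$ is primary for $1<p<\infty$}, Forum Math. Sigma \textbf{10} (2022), e32.

\bibitem{LS} R. Lechner and T. Speckhofer, \emph{Factorization in Haar system Hardy spaces}, arXiv:2310.10572.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{Sa} J. C. Sampedro, \emph{Distributional embeddings of the first limit Bourgain-Rosenthal-Schechtman space}, arXiv:2606.10260.

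\bibitem{Sp} T. Speckhofer, \emph{Dimension dependence of factorization problems: Haar system Hardy spaces}, arXiv:2407.05187.

\end{thebibliography}

\end{document}
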